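\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\En}{\mathcal E}
\newcommand{\Pol}{\mathcal P}
\newcommand{\s}{\mathbb S^{n-1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\pos}{pos}
\renewcommand{\epsilon}{\varepsilon}

\title[On Schneider's conjecture]{Schneider's conjecture in dimension three and for large order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52A40; Secondary: 52A39, 52A22}
\keywords{Schneider's conjecture, Petty's conjecture, mixed functionals}

\begin{document}

\begin{abstract}
Schneider conjectured that, for $n\ge3$ and $m\ge2$, ellipsoids have the smallest $m$th-order difference body among convex bodies in $\R^n$ of given volume. Haddad, Langharst, Livshyts and Putterman proved a polar version of this statement. We prove the conjecture itself, with its equality cases and without symmetry assumptions, for $n=3$ and every $m$, and in each higher dimension for all but finitely many $m$. The proof uses the recent solution of Petty's conjecture. For all $n$ and $m$, we prove the conjecture in a Banach--Mazur neighborhood of the ball that does not depend on $m$, and for all bodies up to a factor that does not depend on $m$. As an application, we strengthen the Polar Schneider inequality.
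\end{abstract}

\maketitle

\section{Introduction}
Let $K\subset\R^n$ be a convex body. We write $|\cdot|$ for volume in the appropriate dimension, $B$ for the Euclidean unit ball of $\R^n$, and $\kappa_j$ for the volume of the unit ball of $\R^j$. In \cite{Sch70}, R. Schneider associated with $K$ its $m$th-order difference body
\[
D^m(K)=\Big\{(x_1,\dots,x_m)\in(\R^n)^m:\ K\cap\bigcap_{i=1}^m(K+x_i)\ne\emptyset\Big\}
\]
and proved that simplices maximize the affine invariant
\[
S_{n,m}(K)=|D^m(K)|\,|K|^{-m}.
\]
When $m=1$ or $n=2$, every centrally symmetric body is a minimizer. For $n\ge3$ and $m\ge2$, \emph{Schneider's conjecture} asserts that the minimizers are exactly the ellipsoids.

J. Haddad, D. Langharst, G. Livshyts and E. Putterman \cite{HLLP} showed that Steiner symmetrization can increase $S_{n,m}$. They turned to the polar body $D^{m,\circ}(K)=(D^m(K))^\circ$, and their main theorem is the Polar Schneider inequality
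\begin{equation}\label{eq:polar}
|D^{m,\circ}(K)|\,|K|^m\le|D^{m,\circ}(B)|\,|B|^m.
\end{equation}
Through the Bourgain--Milman inequality, \eqref{eq:polar} gives Schneider's conjecture up to a factor of order $c^{nm}$, with $c=1/4$ in general and $c=1/2$ for symmetric bodies. The sharp Mahler inequalities announced in \cite{OAIM} only raise these values to $e/(2\pi)$ and $2/\pi$.

Our main result is the sharp inequality for $D^m(K)$ itself.

\begin{theorem}\label{t:main}
For every $n\ge3$ there is an integer $m_0(n)$, with $m_0(3)=2$, such that for all $m\ge m_0(n)$ and all convex bodies $K\subset\R^n$,
\[
S_{n,m}(K)\ge S_{n,m}(B),
\]
with equality if and only if $K$ is an ellipsoid.
\end{theorem}

The projection body $\Pi K$ is the convex body whose support function at $u\in\s$ is the volume of the projection of $K$ onto $u^\perp$. Petty \cite{Pet71} conjectured that, for $n\geq3$,
\begin{equation}\label{eq:petty}
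P_n(K):=|\Pi K|\,|K|^{1-n}\ge P_n(B),\quad\text{with equality only for ellipsoids.}
\end{equation}
This was proved in two preprints of 2026: by Chen, Feng, Li, Xi and Xu \cite{CFLXX} for $n=3$, and by OpenAI \cite{OAIP} for $n\ge4$. Theorem~\ref{t:main} relies on them. For \emph{symmetric} $K\subset\R^3$, Schneider's and Petty's conjectures are known to be equivalent (see \cite[Section 2]{HLLP}), so that case of Theorem~\ref{t:main} already follows from \cite{CFLXX}. We know of no other case that was settled.

Two obstacles separate \eqref{eq:petty} from Theorem~\ref{t:main}. The quantity $S_{n,m}(K)$ is a polynomial of degree $n$ in $m$, and for non-symmetric $K$ its leading coefficient is not a fixed multiple of $P_n(K)$. In Section~\ref{sec:petty} we compare the two by counting lattice points.

\begin{theorem}\label{t:top}
For every convex body $K\subset\R^n$,
\[
\lim_{m\to\infty}m^{-n}S_{n,m}(K)\ge2^{-n}P_n(K),
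\]
with equality when $K$ is symmetric.
\end{theorem}

The second obstacle is that, for $n\ge4$, inequality \eqref{eq:petty} says nothing about the lower coefficients. For any given $m$, these could outweigh the leading one on bodies very close to the ball. Section~\ref{sec:local} excludes this.

\begin{theorem}\label{t:local}
For every $n\ge3$ there is $\epsilon_n>0$ with the following property. If some affine image of $K$ lies between $B$ and $(1+\epsilon_n)B$, then $S_{n,m}(K)\ge S_{n,m}(B)$ for every $m\ge2$, with equality only for ellipsoids.
\end{theorem}

Local results for Petty's problem were obtained by Saroglou and Zvavitch \cite{SZ17} and by Ivaki \cite{Iva18}, under closeness assumptions on the curvature. Theorem~\ref{t:local} makes no such assumption, which allows us to combine it with compactness.

We do not prove the whole conjecture. For $n\ge4$ the number $m_0(n)$ is not effective, and the cases $2\le m<m_0(n)$ remain open away from the ball. For these we prove in Section~\ref{sec:transport} a bound whose loss is polynomial in $n$ for fixed $m$, and is never worse than a factor independent of $m$.

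\begin{theorem}\label{t:bound}
For all $n\geq3$, $m\ge1$ and all convex bodies $K\subset\R^n$,
\[
\frac{S_{n,m}(K)}{S_{n,m}(B)}\ge\max\left\{\big(\pi(n+1)\big)^{-\frac{m-1}2},\ \sqrt{\pi n}\,\Big(\frac2{\pi e}\Big)^{\frac n2}\right\}.
\]
\end{theorem}

In Section~\ref{sec:large} we complete the proof of Theorem~\ref{t:main} and return to \eqref{eq:polar}. For large $m$, that inequality turns out to be the composition of two sharp ones: Schneider's inequality, and a Blaschke--Santal\'o inequality within the class of $m$th-order difference bodies.

\begin{corollary}\label{c:polar}
For every $n\ge3$ there is $c_n>0$ such that, for all $m\ge1$ and all convex bodies $K\subset\R^n$,
\begin{equation}\label{eq:polar2}
\frac{|D^{m,\circ}(K)|\,|K|^m}{|D^{m,\circ}(B)|\,|B|^m}\le\exp\left(-c_nm\left|\log\frac{S_{n,m}(K)}{S_{n,m}(B)}\right|\right).
\end{equation}
Consequently, if $m\ge m_0(n)$ and $m>1/c_n$, then
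\begin{equation}\label{eq:chain}
|D^{m,\circ}(K)|\,|K|^m\le\frac{|D^{m,\circ}(K)|\,|D^m(K)|}{S_{n,m}(B)}\le|D^{m,\circ}(B)|\,|B|^m,
\end{equation}
and equality in either inequality characterizes ellipsoids.
\end{corollary}

Theorems~\ref{t:top}, \ref{t:local} and \ref{t:bound} and inequality \eqref{eq:polar2} do not depend on \eqref{eq:petty}.

\section{Petty's inequality and Schneider's conjecture}\label{sec:petty}

\subsection{The dependence on the order}
We recall the mixed functionals of translative integral geometry; see \cite{Sch00} and \cite[Section 6.4]{SW}. For convex bodies $K_1,\dots,K_N\subset\R^n$, let $D(K_1,\dots,K_N)$ be the image of $\prod K_i$ under
\[
(y_1,\dots,y_N)\mapsto(y_1-y_2,\dots,y_1-y_N).
\]
Thus $D^{N-1}(K)=D(K,\dots,K)$. This image is a Minkowski sum of $N$ sets of dimension $n$, and so
\begin{equation}\label{eq:Tk}
|D(t_1K_1,\dots,t_NK_N)|=\sum_{k_1+\dots+k_N=n}T_k(K_1,\dots,K_N)\prod_it_i^{\,n-k_i},
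\end{equation}
where $k_i\geq0$ and the coefficients $T_k$ are continuous and non-negative.

Suppose that the $K_i$ are polytopes, and that $w$ lies in no proper subspace spanned by facet normals of these polytopes. Then
\begin{equation}\label{eq:faces}
T_k(K_1,\dots,K_N)=\sum[F_1,\dots,F_N]\prod_i|F_i|.
\end{equation}
The sum is over faces $F_i$ of $K_i$ of codimension $k_i$ such that $w$ lies in the sum of their normal cones. The bracket is the absolute determinant of the union of orthonormal bases of their normal spaces. Indeed, for almost all translations of the $K_i$, faces that meet have independent normal spaces. If the translates intersect, $\ip w\cdot$ then has a unique maximizer on the intersection, and the faces containing it in their relative interiors form one of the above tuples. The translations giving a fixed tuple have measure $[F_1,\dots,F_N]\prod|F_i|$.

By \eqref{eq:faces} and continuity, an index with $k_i=0$ only contributes the factor $|K_i|$ to $T_k$. Grouping the terms of \eqref{eq:Tk} by the support of $k$ gives
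\begin{equation}\label{eq:expansion}
S_{n,m}(K)=\sum_{r=1}^n\binom{m+1}ru_r(K),\qquad u_r(K)=\sum_{\substack{k_1+\dots+k_r=n\\k_i\ge1}}\frac{T_k(K,\dots,K)}{|K|^{r-1}}.
\end{equation}
By binomial inversion, $u_r$ is a linear combination of $S_{n,0}=1,S_{n,1},\dots,S_{n,r-1}$. In particular it is continuous and affine invariant. We have $u_1=1$ and, by the Brunn--Minkowski inequality,
\begin{equation}\label{eq:u2}
u_2(K)=\frac{|K-K|}{|K|}-2\ge u_2(B).
\end{equation}

\subsection{Proof of Theorem~\ref{t:top} using lattice points}
For vectors $v_1,\dots,v_M\in\R^n$ and an $n$-element set $I\subset\{1,\dots,M\}$, let $v_I=(v_i)_{i\in I}$, and let $\pos v_I$ be the cone generated by these vectors.

\begin{lemma}\label{l:det}
Let $v_1,\dots,v_M$ span $\R^n$, with $\sum v_i=0$. Let $w$ lie in no proper subspace spanned by some of them. Then
\[
\sum_I|\det v_I|\le2^n\sum_{I:\ w\in\pos v_I}|\det v_I|.
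\]
\end{lemma}

We deduce this from the lattice point bound \eqref{eq:count} below. In Gale dual form, that bound is known from the theory of Mellin--Barnes integrals; see Beukers \cite{Beu16} and Forsg\aa rd and Johansson \cite{FJ15}. We give a direct proof, using a weighted form of the formula for vector partition functions of \cite{DM88,SV03}.

We need the Lawrence--Varchenko decomposition \cite{Law91,Var87}. Let $P$ be a simple polytope, and let $\lambda$ be a linear functional that is constant on no edge. At a vertex $p$, let $y_j\ge0$ be the inequalities of the facets through $p$, and write $\lambda=\lambda(p)+\sum_j\lambda^p_jy_j$. Let $C_p$ be the cone in the affine hull of $P$ on which $y_j\ge0$ if $\lambda_j^p>0$, and $y_j<0$ if $\lambda_j^p<0$. Then
\begin{equation}\label{eq:LV}
\one_P=\sum_p(-1)^{\#\{j:\,\lambda_j^p<0\}}\one_{C_p}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l:det}]
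For each basis $v_I$, the truth value of $w\in\pos v_I$ is unchanged by small perturbations of the data. So we may assume that the $v_i$ are rational and, after scaling, that they lie in $\Z^n$. Let $W$ be the matrix with columns $v_i$, and let $\mathcal I=\{I:w\in\pos v_I\}$. The zonotope $Z=W[0,1]^M$ has volume $\sum_I|\det v_I|$. It is origin-symmetric because $\sum v_i=0$.

For $\epsilon>0$, consider the polyhedron $P=\{y\in[0,\infty)^M:Wy=\epsilon w\}$. By the choice of $w$ it is simple, and its vertices are indexed by $I\in\mathcal I$. The facets through the vertex $I$ are $y_j=0$, $j\notin I$. Fix a generic $\lambda\in(0,\infty)^M$; the numbers $\lambda_j^I$ do not depend on $\epsilon$. Although $P$ is unbounded, \eqref{eq:LV} holds for it. To see this, apply \eqref{eq:LV} to $P\cap\{\sum y_i\le R\}$ and let $R\to\infty$: the cones at the new vertices lie in $\{\ip\lambda y\ge R\min_i\lambda_i\}$.

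For $t>0$ and $a\in\Z^n$, set
\[
\Phi(a)=\sum_{k\in\Z^M_{\geq0},\ Wk=a}e^{-t\ip\lambda k},\qquad\Phi_I(a)=\sum_{k\in\Z^M_I,\ Wk=a}e^{-t\ip\lambda k}.
\]
Here $\Z_I^M$ consists of those $k\in\Z^M$ such that, for $j\notin I$, one has $k_j\ge0$ if $\lambda_j^I>0$ and $k_j<0$ otherwise. The second series converges, since $k$ is determined by $(k_j)_{j\notin I}$ and $\ip\lambda k-\sum_{j\notin I}|\lambda_j^Ik_j|$ is constant along it.

Let $a\in\Z^n\cap\operatorname{int}Z$. For small $\epsilon$ we can write $\epsilon w-a=W\theta$ with $\theta\in(0,1)^M$. An integer $k_j$ is non-negative exactly when $k_j+\theta_j$ is. Evaluating \eqref{eq:LV} at the points $k+\theta$ with $Wk=a$, and summing with the weights $e^{-t\ip\lambda k}$, we obtain
\begin{equation}\label{eq:partition}
\Phi(a)=\sum_{I\in\mathcal I}\pm\Phi_I(a),
\end{equation}
with signs that do not depend on $a$.

Let $\Lambda=\Z^n\cap\frac12\operatorname{int}Z$. Since $Z=-Z$, identity \eqref{eq:partition} applies to every entry of the matrix $(\Phi(a-b))_{a,b\in\Lambda}$. This matrix tends to the identity as $t\to\infty$, so it is invertible for large $t$. On the other hand, $\Phi_I(a+v_i)=e^{-t\lambda_i}\Phi_I(a)$ for all $i\in I$ and $a\in\Z^n$. Hence two rows of $(\Phi_I(a-b))_{a,b\in\Lambda}$ are proportional whenever their indices are congruent modulo the lattice generated by $v_I$. The rank of this matrix is therefore at most $|\det v_I|$. By subadditivity of rank,
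\begin{equation}\label{eq:count}
\#\big(\Z^n\cap\tfrac12\operatorname{int}Z\big)\le\sum_{I\in\mathcal I}|\det v_I|.
\end{equation}
Apply \eqref{eq:count} to the vectors $qv_i$, divide by $q^n$, and let the integer $q$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:top}]
By \eqref{eq:expansion}, the claim is that
\begin{equation}\label{eq:un}
u_n(K)\ge n!\,2^{-n}P_n(K),\quad\text{with equality for symmetric }K.
\end{equation}
By continuity we may assume that $K$ is a polytope. Let $v_i$ be its outer facet normals, with lengths equal to the areas of the facets. Then $\sum v_i=0$ and $\Pi K=\sum[-v_i/2,v_i/2]$, so $|\Pi K|=\sum_I|\det v_I|$. By \eqref{eq:faces},
\[
|K|^{n-1}u_n(K)=n!\sum_{I:\ w\in\pos v_I}|\det v_I|,
\]
and Lemma~\ref{l:det} gives the inequality. If $K$ is symmetric, the $v_i$ come in opposite pairs. Exactly one of the $2^n$ sign changes of a basis has $w$ in its cone, so equality holds.
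\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} for $n=3$]
By \eqref{eq:expansion}, \eqref{eq:u2} and \eqref{eq:un},
\[
S_{3,m}(K)\ge(m+1)(3m+1)+\frac34\binom{m+1}3P_3(K),
\]
with equality for symmetric $K$. For $m\ge2$ the coefficient of $P_3(K)$ is positive, and \eqref{eq:petty} gives both the inequality and its equality cases.
\end{proof}

\section{Schneider's conjecture near the ball}\label{sec:local}
In this section $n\ge3$, and $K$ is close to $B$ in the Hausdorff metric. Norms of functions are taken on $\s$ with its uniform probability measure, and $\bar f$ is the mean of $f$. Let $f_l$ be the component of $f$ of degree $l$ in spherical harmonics, and let $\Pol_L$ be the span of the harmonics of degree at most $L$. We write the support function and the gauge of $K$ as
\[
h_K=1+f\ \text{ on }\s,\qquad\|x\|_K^2=|x|^2+\varphi(x)\ \text{ on }\R^n.
\]
As in Fuglede's work \cite{Fug89} on the isoperimetric problem, the relevant size of the perturbation is
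\[
\En=\En(K)=\|f\|_{H^1}^2=\|f\|_2^2+\|\nabla_{\s}f\|_2^2.
\]
Constants $c,C>0$ depend only on $n$ unless indicated, and $o(\cdot)$ refers to $K\to B$. We will prove that every coefficient in \eqref{eq:expansion} is locally minimized by the ball.

\begin{theorem}\label{t:coeff}
If $\|f\|_\infty$ is small enough and $f\perp\Pol_2$, then
\[
c\,\En\le u_r(K)-u_r(B)\le C\En\qquad(3\le r\le n),
\]
and $0\le u_2(K)-u_2(B)\le C\En$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:local}]
Send a pair $(A,b)$, with $A$ a symmetric matrix and $b\in\R^n$, to the projection of $h_{AK+b}-1$ onto $\Pol_2$. For $K=B$ this map vanishes at $(\mathrm{Id},0)$, and its derivative there is an isomorphism. For $K$ near $B$ the map is uniformly close to this one, so by degree theory it has a zero near $(\mathrm{Id},0)$. Thus an affine image of $K$ satisfies the hypotheses of Theorem~\ref{t:coeff}. The claim follows from \eqref{eq:expansion}, since $\binom{m+1}3>0$.
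\end{proof}

A second variation alone does not prove Theorem~\ref{t:coeff}, because for non-smooth $K$ the higher-order terms can be as large as $\En$. We use it for the low frequencies of $f$, and treat the high frequencies by a geometric argument.

\subsection{The second variation}
Let $F$ be one of the functionals
\[
F_1(K)=\frac{|K|}{|B|},\qquad F_N(K)=\frac{|D^{N-1}(K)|}{|D^{N-1}(B)|}\quad(2\le N\le n),
\]
and let $d$ be its degree, $n$ or $n(N-1)$ respectively. Since $D^{N-1}$ is Minkowski additive, $\log F$ is concave and $F(K)=V(h_K,\dots,h_K)$. Here $V$ is a symmetric, rotation invariant $d$-linear form on differences of support functions, continuous on convex bodies. By rotation invariance,
\begin{equation}\label{eq:schur}
V(f,1,\dots,1)=\bar f,\qquad V(f,g,1,\dots,1)=0\quad\text{if }g\in\Pol_L,\ f\perp\Pol_L.
\end{equation}
We regard $F$ and $u_r$ as functions of the support function. Let $Q_r(f)$ be the coefficient of $s^2$ in the expansion of $u_r(1+sf)$. The coefficient of $s$ vanishes by \eqref{eq:schur}.

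\begin{lemma}\label{l:second}
For $3\le r\le n$ one has $Q_r(f)=\sum_{l\ge3}q_{r,l}\|f_l\|_2^2$, where $cl^2\le q_{r,l}\le Cl^2$.
\end{lemma}

We use three facts about smooth translation invariant valuations. Let the $A_i$ be smooth convex bodies with positive curvature, and let $\Delta$ be the diagonal embedding.
\begin{enumerate}
\item The Alesker product \cite{Ale04} of the valuations $M\mapsto|M+A_i|$ is $M\mapsto|\Delta M+\prod A_i|$.
\item The Alesker--Fourier transform $\mathbb F$ \cite{Ale11} turns the product into the convolution of \cite{BF06}. The convolution of the same valuations is $M\mapsto|M+\sum A_i|$.
\item Let $\mu_{k,f}(M)$ be the integral of $f$ against the $k$th area measure of $M$, normalized so that $\mu_{k,1}$ is the $k$th intrinsic volume. Bernig and Hug \cite[Theorem 1]{BH18} proved that, for a harmonic $f$ of degree $l\ne1$ and $1\le k\le n-1$,
\[
\mathbb F\mu_{k,f}=\mathrm i^l\,b_k(l)\,\mu_{n-k,f},\qquad b_k(l)=\frac{\Gamma(\frac{n-k}2)\Gamma(\frac{l+k}2)}{\Gamma(\frac k2)\Gamma(\frac{l+n-k}2)}.
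\]
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{l:second}]
On spherical polynomials, $Q_r$ is diagonal by rotation invariance. It vanishes in degrees $0$ and $1$ by affine invariance. Let $f$ be a harmonic of degree $l\ge2$, and put
\[
\lambda=\frac{(l-1)(l+n-1)}{n-1}\|f\|_2^2.
\]
The mixed volume of $f,f,B,\dots,B$ equals $-\kappa_n\lambda$. So the $j$th intrinsic volume of the body $1+sf$, divided by that of $B$, is $1-\binom j2\lambda s^2+O(s^3)$.

Fix $k_1,\dots,k_r\ge1$ with sum $n$, and let $h_{A_i}=1+s_if$. We expand the ratio $T_k(A_1,\dots,A_r)/T_k(B,\dots,B)$ to second order. If only $s_i$ is non-zero, $T_k$ is a multiple of the $(n-k_i)$th intrinsic volume of $A_i$, by the kinematic formula. So the coefficient of $s_i^2$ is $-\binom{n-k_i}2\lambda$.

By fact (1), the product of the $k_i$-homogeneous parts of the valuations $|\cdot+A_i|$ is $T_k(A_1,\dots,A_r)$ times the volume. Up to a constant factor, the $i$th of these parts is
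\[
\mu_{k_i,1}+(n-k_i)s_i\mu_{k_i,f}+O(s_i^2).
\]
Apply $\mathbb F$. The valuation $\mu_{n-k,f}$ is a multiple of the mixed volume with fixed arguments $f$ and $k-1$ copies of $B$. By polarizing fact (2), convolution concatenates the fixed arguments of mixed volumes, up to a factor depending only on the degrees. So fact (3) shows that the coefficient of $s_is_j$, $i<j$, is
\[
-(-1)^l(n-k_i)(n-k_j)\,b_{k_i}(l)b_{k_j}(l)\,\lambda.
\]
Now set all $s_i=s$ and divide by $F_1(1+sf)^{r-1}$. We have
\[
(r-1)\binom n2-\sum_i\binom{n-k_i}2=\sum_{i<j}k_ik_j,\qquad b_k(2)=\frac k{n-k}.
\]
The coefficient of $s^2$ is therefore
\[
\lambda\sum_{i<j}k_ik_j\left(1-(-1)^l\frac{b_{k_i}(l)b_{k_j}(l)}{b_{k_i}(2)b_{k_j}(2)}\right).
\]
Replacing $l$ by $l+2$ multiplies $b_{k_i}(l)b_{k_j}(l)$ by
\[
\frac{l+k_i}{l+n-k_j}\cdot\frac{l+k_j}{l+n-k_i}.
\]
This is less than $1$, since $r\ge3$ forces $k_i+k_j<n$. Hence each term in parentheses vanishes for $l=2$, and lies between two positive constants for $l\ge3$. Summing over $k$ proves the lemma for polynomials. Every support function is a limit, uniformly and in $H^1$, of polynomial support functions, and the general case follows.
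\end{proof}

\subsection{A maximal function estimate}
We let $\nabla\varphi(y)$ denote any subgradient of $\|\cdot\|_K^2$ at $y$, minus $2y$. Let $\eta(x)$ be the supremum of the averages of $|\nabla\varphi|$ over the balls $x+\rho B$ with $0<\rho\le|x|/2$, and let $\eta(0)=0$. This function is $1$-homogeneous.

\begin{lemma}\label{l:max}
For $K$ close enough to $B$, the following hold.
\begin{enumerate}
\item[(a)] $|\nabla\varphi(y)|\le\frac12|y-x|+C\eta(x)$ for all $x,y\in\R^n$. Consequently,
\begin{equation}\label{eq:osc}
|\varphi(x-z)-\varphi(x)|\le\tfrac12|z|^2+C\eta(x)^2.
\end{equation}
\item[(b)] $\|\eta\|_\infty=o(1)$, and $\|\eta\|_2^2$, $\|\varphi\|_{H^1}^2$ and $\En$ are comparable.
\item[(c)] On $\s$ one has $|\varphi|\le C\eta$ and $|\varphi+2f|\le C\eta^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If convex functions converge to a smooth function, their subgradients converge locally uniformly. Thus $|\nabla\varphi(y)|\le o(1)|y|$. This gives $\|\eta\|_\infty=o(1)$, and it gives (a) when $|y-x|\ge|x|/4$.

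Let $0<\rho\le|x|/4$. The function $\psi(z)=|z|^2+\rho^{-2}\varphi(x+\rho z)$ is convex, and the average of $|\nabla\psi(z)-2z|$ over $2B$ is at most $\delta:=\eta(x)/\rho$. The subgradients of a convex function on $B$ are bounded by $C$ times the average length of its gradient over $2B$. Hence $\sup_B|\nabla\psi-2z|\le C(1+\delta)$. As $\delta\to0$, the function $\psi$ converges to $|z|^2$ up to additive constants, so the supremum is at most $\frac12$ once $\delta\le c$. In all cases it is at most $\frac12+C\delta$, which proves (a). Euler's relation then gives $|\varphi|\le C\eta$ on $\s$.

By the Hardy--Littlewood maximal theorem and homogeneity, $\|\eta\|_2\le C\|\varphi\|_{H^1}$. Let $\varphi^*=h_K^2-|\cdot|^2$, which equals $2f+f^2$ on $\s$. For $u\in\s$ put $x=u+\frac12\nabla\varphi^*(u)$. Since $\frac12h_K^2$ and $\frac12\|\cdot\|_K^2$ are Legendre conjugates, $2(u-x)$ is a value of $\nabla\varphi(x)$, and
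\[
\varphi^*(u)=-|x-u|^2-\varphi(x).
\]
By (a), $|\nabla\varphi^*(u)|=2|x-u|\le C\eta(u)$. Therefore $|f|\le C\eta$ and, by \eqref{eq:osc}, $|\varphi^*+\varphi|\le C\eta^2$. This proves (c). It also gives
\[
\|\varphi^*\|_{H^1}\le C\|\eta\|_2\le C\|\varphi\|_{H^1}.
\]
Replacing $K$ by $K^\circ$ exchanges $\varphi$ and $\varphi^*$, and (b) follows.
\end{proof}

We call a sequence $K\to B$, with $K\neq B$, \emph{oscillating} if $\|f\|_2^2=o(\En)$. By Lemma~\ref{l:max}, this is equivalent to $\|\varphi\|_2^2=o(\En)$.

\subsection{A connection to the circumradius}
Fix $2\le N\le n$ and $d=n(N-1)$. Consider configurations $X=(x_1,\dots,x_N)$ in $\R^n$ modulo translations, with coordinates $(x_1-x_i)_{i\ge2}$. The gauge of $D^{N-1}(K)$ is the circumradius
\[
R_K(X)=\min_z\max_i\|x_i-z\|_K.
\]
Hence $F_N(K)=\E R_K(X)^{-d}$, where $X$ is distributed according to the normalized cone measure on $\{R_B=1\}$.

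We represent $X$ so that its smallest enclosing ball is $B$. Its law is then rotation invariant. Call $x_i$ \emph{active} if $|x_i|=1$, and let $H$ be the linear span of the active points. Almost surely, the active points are affinely independent and the origin lies in the relative interior of their convex hull. So there is a unique probability vector $p$, supported on the active indices, with $\sum p_ix_i=0$. Define
\[
\gamma_\varphi(X)=\max_{z\in H^\perp}\Big\{\sum_ip_i\big(\varphi(x_i)-\varphi(x_i-z)\big)-|z|^2\Big\}\ge0.
\]
This is the gain obtained by moving the center orthogonally to the active points. The property we need is immediate from the definition:
\begin{equation}\label{eq:mono}
\gamma_{t\varphi}\le t\gamma_\varphi\le\gamma_\varphi\qquad(0\le t\le1).
\end{equation}

\begin{proposition}\label{p:expand}
Each of the functionals $F_1,\dots,F_n$ satisfies
\begin{equation}\label{eq:rough}
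F(K)=1+d\bar f+O(\En).
\end{equation}
Along an oscillating sequence, for $2\le N\le n$,
\begin{equation}\label{eq:fine}
\frac{S_{n,N-1}(K)}{S_{n,N-1}(B)}=1+\frac d2\,\E\gamma_\varphi(X)+o(\En).
\end{equation}
\end{proposition}

The next lemma will control the nearly degenerate configurations. For $a\in\R^N$, let
\[
G_X(a)=\min_z\max_i\big(|x_i-z|^2+a_i\big).
\]
This is a convex, $1$-Lipschitz function of $a$. When $R_B(X)=1$, put $\tilde G_X(a)=G_X(a)-1-\ip pa$. If $z_a$ attains the minimum, averaging with the weights $p_i$ shows that
\begin{equation}\label{eq:za}
\tilde G_X(a)\ge|z_a|^2\geq0=\tilde G_X(0).
\end{equation}

\begin{lemma}\label{l:frozen}
For $K$ close to $B$, one has $\E\,\tilde G_X\big(\varphi(x_1),\dots,\varphi(x_N)\big)\le C\|\varphi\|_2^2$.
\end{lemma}

\begin{proof}
First let $a$ be small and independent of $X$. Choose a smooth non-increasing function $\theta$ that equals $1$ on $(-\infty,\frac18]$, vanishes on $[2,\infty)$, and has $\theta'<0$ on $[\frac14,1]$. The set of all configurations $Y$ with $G_Y(a)\le\rho$ is $D(\sqrt{\rho-a_1}B,\dots,\sqrt{\rho-a_N}B)$. By \eqref{eq:Tk}, the function $J(a)=\int\theta(G_Y(a))\,dY$ is therefore smooth near $0$. So $J(a)+J(-a)-2J(0)=O(|a|^2)$, and Taylor's formula for $\theta$ yields
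\[
\int|\theta'(G_Y(0))|\,\big(G_Y(a)+G_Y(-a)-2G_Y(0)\big)\,dY\le C|a|^2.
\]
The integrand is non-negative. For $Y=tX$ with $R_B(X)=1$ and $\frac12\le t\le1$, the second difference equals
\[
t^2\big(\tilde G_X(a/t^2)+\tilde G_X(-a/t^2)\big)\ge\tilde G_X(a).
\]
Thus $\E\tilde G_X(a)\le C|a|^2$.

Now let $a_i=\varphi(x_i)$. By convexity, \eqref{eq:za} and $|x_i|\le1$,
\[
\tilde G_X(a)\le\frac1N\sum_i\tilde G_X\big(N\varphi(x_i/|x_i|)\,e_i\big).
\]
A uniformly random rotation of $X$ leaves the function $\tilde G_X$ unchanged and makes $x_i/|x_i|$ uniform on $\s$. The claim follows from the first step and Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:expand}]
Put $a_i=\varphi(x_i)$, $\eta_X=\max_i\eta(x_i)$ and $\alpha=|a|+\eta_X^2\le C\eta_X$. By rotation invariance, $\E\ip pa=\bar\varphi$ and $\E|a|^2\le N\|\varphi\|_2^2$. For the same reason,
\begin{equation}\label{eq:event}
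\E\big[\eta_X^2\one_\Omega\big]\le C\,\mathbb P(\Omega)\,\En\quad\text{for every rotation invariant event }\Omega.
\end{equation}
We estimate the remainder
\[
\mathcal R=R_K(X)^2-1-\ip pa+\gamma_\varphi(X).
\]

\emph{All configurations.} By \eqref{eq:osc}, we have $\gamma_\varphi\le C\eta_X^2$, and a maximizer $z_0$ in its definition satisfies $|z_0|\le C\eta_X$. Let $z_*$ be an optimal center for $R_K(X)$. Averaging with the weights $p_i$ and using \eqref{eq:osc} gives
\begin{equation}\label{eq:lower}
R_K^2\ge1+\ip pa+\tfrac12|z_*|^2-C\eta_X^2.
\end{equation}
Taking the center $z_a$ gives $R_K^2\le G_X(a)+\frac12|z_a|^2+C\eta_X^2$. With \eqref{eq:za}, we obtain
\begin{equation}\label{eq:all}
|\mathcal R|\le\tfrac32\tilde G_X(a)+C\eta_X^2.
\end{equation}
Taking the center $0$ and using \eqref{eq:lower}, we also see that $|R_K^2-1|\le C\alpha$.

\emph{Non-degenerate configurations.} Fix $\delta>0$. Let $\Omega_\delta$ be the event that the convex hull of the active points contains $\delta B\cap H$ and the other points lie in $(1-\delta)B$. We claim that, for $K$ close enough to $B$,
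\begin{equation}\label{eq:good}
|\mathcal R|\le C_\delta\,\alpha\eta_X\quad\text{on }\Omega_\delta.
\end{equation}
By Lemma~\ref{l:max}(a), $|\nabla\varphi|=O_\delta(\eta_X)$ within distance $O_\delta(\eta_X)$ of each $x_i$. We use this twice.

Let $b_i=\varphi(x_i-z_0)$, so that $|b|\le C\alpha$. Up to scaling, $p$ is the only linear relation among the active points. So there is $z_1\in H$ with $2\ip{x_i}{z_1}=b_i-\ip pb$ for all active $i$. On $\Omega_\delta$ we have $|z_1|\le C_\delta\alpha$. For active $i$ it follows that
\begin{align*}
\|x_i-z_0-z_1\|_K^2&=1+|z_0|^2+\ip pb+O_\delta(\alpha\eta_X)\\
&=1+\ip pa-\gamma_\varphi+O_\delta(\alpha\eta_X).
\end{align*}
For the other indices the left side is at most $1-\delta/2$. Hence $\mathcal R\le C_\delta\alpha\eta_X$.

This bound and \eqref{eq:lower} give $|z_*|\le C_\delta\eta_X$. For active $i$, the inequality $\|x_i-z_*\|_K^2\le1+C\alpha$ and \eqref{eq:osc} give $-\ip{x_i}{z_*}\le C\alpha$. So the component of $z_*$ in $H$ has length at most $C_\delta\alpha$. If $z'$ is its component in $H^\perp$, then
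\begin{align*}
R_K^2\ge\sum_ip_i\|x_i-z_*\|_K^2&\ge1+|z'|^2+\sum_ip_i\varphi(x_i-z')-C_\delta\alpha\eta_X\\
&\ge1+\ip pa-\gamma_\varphi-C_\delta\alpha\eta_X.
\end{align*}
This proves \eqref{eq:good}.

\emph{Averaging.} Since $R_K^{-d}=1-\frac d2(R_K^2-1)+O(\alpha^2)$, we have
\[
F_N(K)=1-\tfrac d2\bar\varphi+\tfrac d2\E\gamma_\varphi+O\big(\E|\mathcal R|+\|\varphi\|_2^2\big)+o(\En).
\]
Polar coordinates give $F_1(K)=1-\frac n2\bar\varphi+O(\|\varphi\|_2^2)$. By \eqref{eq:all} and Lemma~\ref{l:frozen}, $\E|\mathcal R|\le C\En$. Together with Lemma~\ref{l:max}(c), this proves \eqref{eq:rough}.

Along an oscillating sequence, $\E[\alpha\eta_X]=o(\En)$ by the Cauchy--Schwarz inequality and Lemma~\ref{l:max}(b). So \eqref{eq:event}, \eqref{eq:all}, \eqref{eq:good} and Lemma~\ref{l:frozen} give
\[
\limsup\frac{\E|\mathcal R|}{\En}\le C\,\mathbb P(\Omega_\delta^c).
\]
The right side tends to $0$ with $\delta$. Dividing $F_N$ by $F_1^{N-1}$ gives \eqref{eq:fine}.
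\end{proof}

We next pass from $S_{n,N-1}$ to the individual coefficients. Extend $\gamma_\varphi$ to be invariant under dilations of the configuration, a point being active if it lies on the boundary of the smallest enclosing ball. Let $A_r(\varphi)$ be the integral of $\gamma_\varphi$ over the configurations of $r$ points, all active, with $R_B\le1$.

The value of $\gamma_\varphi$ depends only on the active points, and each inactive point ranges over a ball of volume $\kappa_nR_B^n$. Integrating in polar coordinates, we get
\[
|D^{N-1}(B)|\,\E\gamma_\varphi=\sum_{r=2}^N\binom Nr\kappa_n^{N-r}\,\frac{r-1}{N-1}\,A_r(\varphi).
\]
Insert this in \eqref{eq:fine} for $N=2,\dots,n$ and compare with \eqref{eq:expansion}. Along an oscillating sequence,
\begin{equation}\label{eq:ur}
u_r(K)-u_r(B)=\frac{n(r-1)}{2\kappa_n^{r-1}}\,A_r(\varphi)+o(\En)\qquad(2\le r\le n).
\end{equation}

\subsection{Proof of Theorem~\ref{t:coeff}}
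Write $V^{(j)}(f)=V(f[j],1[d-j])$, where $[j]$ denotes $j$ repetitions. Applying \eqref{eq:rough} to the bodies $1+sf$, $0\le s\le1$, bounds a polynomial in $s$, and hence its coefficients:
\begin{equation}\label{eq:Vj}
|V^{(j)}(f)|\le C\En\qquad(j\ge2).
\end{equation}
Since also $\bar f^{\,2}\le\En$, it follows that
\begin{equation}\label{eq:taylor}
u_r(1+sf)=u_r(B)+s^2Q_r(f)+O(|s|^3\En)\qquad(-1\le s\le1).
\end{equation}

\begin{lemma}\label{l:high}
There are $c_1,\epsilon_1>0$ such that, if $\|f\|_\infty\le\epsilon_1$ and $\|f\|_2^2\le\epsilon_1\En$, then $u_r(K)-u_r(B)\ge c_1\En$ for $3\le r\le n$.
\end{lemma}

\begin{proof}
It suffices to find $c_1>0$ such that $\liminf(u_r(K)-u_r(B))/\En\ge2c_1$ along every oscillating sequence. Fix $t\in(0,\frac14]$, define $K_t$ by $\|x\|_{K_t}^2=|x|^2+t\varphi(x)$, and write $h_{K_t}=1+f_t$. By Lemma~\ref{l:max}(b), $\En(K_t)$ is comparable to $t^2\En$, and $K_t$ is an oscillating sequence. Thus \eqref{eq:mono} and \eqref{eq:ur} give
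\[
u_r(K)\ge u_r(K_t)+o(\En).
\]

The function $\frac12\|\cdot\|_{K_t}^2$ is $(1-t)$-strongly convex. Its conjugate $\frac12h_{K_t}^2$ is therefore $C^{1,1}$, with Hessian at most $(1-t)^{-1}\mathrm{Id}$. Since $h_{K_t}\to1$ on $\s$ and $(1-t)(1+2t)>1$, eventually $\nabla^2h_{K_t}\le(1+2t)\mathrm{Id}$ almost everywhere on $\s$. This Hessian annihilates the radial direction, so $(1+2t)|x|-h_{K_t}(x)$ is convex. In other words, $1-f_t/(2t)$ is the support function of a convex body, and this body tends to $B$. Apply \eqref{eq:taylor} to it with $s=-2t$. By Lemma~\ref{l:second},
\[
u_r(K_t)-u_r(B)\ge Q_r(f_t)-Ct\,\En(K_t)\ge\big(c-Ct-o(1)\big)\En(K_t),
\]
with $c,C$ independent of $t$. It remains to choose $t<c/(2C)$.
\end{proof}

We now separate the frequencies. Fix an integer $L\ge\max\{2n,\epsilon_1^{-1/2}\}$. Choose $C_0$ so that $C_0\|\zeta\|_2+\zeta$ is a non-negative support function for every $\zeta\in\Pol_L$. Let $g$ be the projection of $f$ onto $\Pol_L$, and set
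\[
\beta=C_0\|g\|_2,\qquad\psi=\frac{f-g}{1+\beta}.
\]
Then $1+\psi=(h_K+\beta-g)/(1+\beta)$ is a support function. It tends to $1$ uniformly, and $\|\psi\|_{H^1}^2\le\En$.

\begin{lemma}\label{l:split}
Each of the functionals $F_1,\dots,F_n$ satisfies
\[
\log F(K)=\log F(1+g)+\log F(1+\psi)+o(\En).
\]
\end{lemma}

\begin{proof}
Let $\zeta\in\Pol_L$ with $\|\zeta\|_2\le1$, and expand in powers of $\zeta$. Since $V$ is continuous and $\Pol_L$ is finite dimensional,
\begin{equation}\label{eq:split}
F(1+\psi+\zeta)-F(1+\zeta)=F(1+\psi)-1+\ell(\zeta)+o(1)\|\zeta\|_2^2,
\end{equation}
where $\ell(\zeta)=d\,V(\zeta,(1+\psi)[d-1])-d\bar\zeta$ is linear. Since $\bar\psi=0$, estimate \eqref{eq:Vj} shows that $F(1+\psi)-1$ and $\ell(1)$ are $O(\En)$.

If $\zeta$ is a non-negative support function, then concavity of $\log F$ gives
\[
\log\frac{F(1+\psi+\zeta)}{F(1+\zeta)}\le\frac{d\,V(\psi,(1+\zeta)[d-1])}{F(1+\zeta)}=o(1)\|\zeta\|_2^2.
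\]
Here the terms of degrees $0$ and $1$ in $\zeta$ vanish by \eqref{eq:schur}. Hence $\ell(\zeta)\le C\En+o(1)\|\zeta\|_2^2$ for such $\zeta$. Applying this to $C_0\|\zeta\|_2\pm\zeta$, we find that
\[
|\ell(\zeta)|\le C\En+o(1)\|\zeta\|_2^2\quad\text{for all small }\zeta\in\Pol_L.
\]
Let $\chi=(g-\beta)/(1+\beta)$, so that $\|\chi\|_2^2\le C\En$. Taking $\zeta=A\chi$ gives $\limsup|\ell(\chi)|/\En\le C/A$ for every $A>0$. Thus $\ell(\chi)=o(\En)$, and \eqref{eq:split} yields
\[
F(1+\psi+\chi)=F(1+\chi)F(1+\psi)+o(\En).
\]
Finally, $1+\psi+\chi=h_K/(1+\beta)$ and $1+\chi=(1+g)/(1+\beta)$, and $F$ is homogeneous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:coeff}]
By \eqref{eq:rough}, $\log(F_N/F_1^{N-1})$ is $O(\En)$ at each of $h_K$, $1+g$ and $1+\psi$. Since $u_r$ is a linear combination of the $S_{n,N-1}$, this gives the upper bounds. It also allows us to exponentiate in Lemma~\ref{l:split} and conclude that
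\[
u_r(K)-u_r(B)=\big(u_r(1+g)-u_r(B)\big)+\big(u_r(1+\psi)-u_r(B)\big)+o(\En).
\]
Let $r\ge3$. As $g$ lies in a fixed finite dimensional space, the first term is $Q_r(g)+o(\En)$. Since $g\perp\Pol_2$, Lemma~\ref{l:second} gives $Q_r(g)\ge c\|g\|_{H^1}^2$. By the choice of $L$, Lemma~\ref{l:high} applies to $1+\psi$, so the second term is at least $c_1\|\psi\|_{H^1}^2$. We conclude because $\|g\|_{H^1}^2+(1+\beta)^2\|\psi\|_{H^1}^2=\En$. The lower bound for $r=2$ is \eqref{eq:u2}.
\end{proof}

\section{A lower bound using mass transport}\label{sec:transport}
We follow Barthe's proof \cite{Bar98} of the reverse Brascamp--Lieb inequality. We apply it to each coefficient of \eqref{eq:Tk} separately, in the way Alesker, Dar and Milman \cite{ADM99} treat mixed volumes.

\begin{proposition}\label{p:transport}
Let $|K|=1$, let $r\ge2$, and let $k_1,\dots,k_r\ge1$ have sum $n$. Put $q_i=k_i/n$. Then
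\[
T_k(K,\dots,K)\ge\frac{n!}{k_1!\cdots k_r!}\prod_{i=1}^r\left(\frac{q_i^{q_i}}{(1-q_i)^{1-q_i}}\right)^{n/2}.
\]
\end{proposition}

\begin{proof}
Let $\nu_i$ be the centered Gaussian density with covariance $q_i(1-q_i)\mathrm{Id}$, and let $\nabla\phi_i$ be the Brenier map from $\nu_i$ to the Lebesgue measure on $K$. By Caffarelli's regularity theorem (\cite{Caf92}, see also \cite{ADM99}), $\phi_i$ is a $C^2$ convex function with $\det\nabla^2\phi_i=\nu_i$.

For $t_i>0$ consider $\Psi(\xi_2,\dots,\xi_r)=\sum_{i=1}^rt_i\phi_i(\xi_i)$, where $\xi_1=-\xi_2-\dots-\xi_r$. This function is strictly convex, and its recession function is $\sum t_ih_K(\xi_i)$. So $\nabla\Psi$ is a bijection onto the interior of $-D(t_1K,\dots,t_rK)$. Put $A_i=\nabla^2\phi_i(\xi_i)$. The block determinant formula from \cite[Section 5]{HLLP} gives
\[
|D(t_1K,\dots,t_rK)|=\int\det\nabla^2\Psi=\int\prod_i\det(t_iA_i)\,\det\Big(\sum_it_i^{-1}A_i^{-1}\Big).
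\]
Compare the coefficients of $\prod t_i^{n-k_i}$. By Aleksandrov's inequality, the mixed discriminant of $A_1^{-1}[k_1],\dots,A_r^{-1}[k_r]$ is at least $\prod(\det A_i)^{-q_i}$. Hence
\[
T_k(K,\dots,K)\ge\frac{n!}{k_1!\cdots k_r!}\int\prod_i\nu_i(\xi_i)^{1-q_i}\,d\xi_2\cdots d\xi_r.
\]
The function $\nu_i^{1-q_i}$ is $(2\pi q_i)^{n/2}(2\pi q_i(1-q_i))^{-n(1-q_i)/2}$ times the Gaussian density with covariance $q_i\mathrm{Id}$. The convolution of the latter densities equals $(2\pi)^{-n/2}$ at the origin, which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bound}]
The iterated kinematic formula \cite[Theorem 5.1.5]{SW}, applied to balls, gives
\[
\frac{T_k(B,\dots,B)}{|B|^{r-1}}=\frac{n!}{k_1!\cdots k_r!}\,\kappa_n^{2-r}\prod_{i=1}^r\frac{\kappa_{n-k_i}}{\kappa_{k_i}}.
\]
Write $\kappa_j=(2\pi e/j)^{j/2}/s_j$, where $s_x=\Gamma(1+\frac x2)(2e/x)^{x/2}$ and $s_0=1$. Let $\tau_k$ be the ratio of $T_k(K,\dots,K)/|K|^{r-1}$ to its value at $B$. Proposition~\ref{p:transport} states that
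\[
\tau_k\ge s_n^{2-r}\prod_{i=1}^r\frac{s_{n-k_i}}{s_{k_i}}.
\]
The function $\log s_x$ is increasing and concave, because $(\log\Gamma)'(1+y)>\log y$ and $(\log\Gamma)''(1+y)<1/y$.

Reading the indices cyclically, $n-k_i\ge k_{i+1}$. So $\tau_k\ge s_n^{2-r}\ge s_n^{1-m}$ for $r\le m+1$. Concavity gives $s_{n-k_i}\ge s_n^{1-q_i}$ and $s_{k_i}\le s_1^{k_i}$, so also $\tau_k\ge s_n/s_1^n$. Both bounds are at most $1$, so they hold for $r=1$ too. We conclude by \eqref{eq:expansion}, since $s_1=\sqrt{\pi e/2}$ and Stirling's formula gives $\sqrt{\pi n}\le s_n\le\sqrt{\pi(n+1)}$.
\end{proof}

\section{Schneider's conjecture for large order}\label{sec:large}
The affine classes of convex bodies in $\R^n$ form a compact space. Let $\mathcal U$ be an open neighborhood of the class of $B$, so small that each class in $\mathcal U$ has a representative to which Theorem~\ref{t:coeff} applies. It exists by the proof of Theorem~\ref{t:local}.

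\begin{proof}[Proof of Theorem~\ref{t:main} for $n\ge4$]
On $\mathcal U$ the claim holds for all $m\ge2$, by Theorem~\ref{t:coeff} and \eqref{eq:expansion}. Outside $\mathcal U$, inequalities \eqref{eq:un} and \eqref{eq:petty} give $u_n(K)>u_n(B)$. By compactness, $u_n(K)\ge u_n(B)+\delta_n$ there, for some $\delta_n>0$. Since $u_r(K)\ge0$,
\[
S_{n,m}(K)-S_{n,m}(B)\ge\binom{m+1}n\delta_n-\sum_{r=1}^{n-1}\binom{m+1}ru_r(B).
\]
The right side does not depend on $K$, and it is positive for all large $m$.
\end{proof}

\subsection{An application to the Polar Schneider inequality}
\begin{proof}[Proof of Corollary~\ref{c:polar}]
The rearrangement argument of \cite[Section 3.1]{HLLP} shows that the left side of \eqref{eq:polar2} is at most $(|K||K^\circ|/\kappa_n^2)^m$, for every choice of origin in the interior of $K$. Both sides of \eqref{eq:polar2} are affine invariant. It therefore suffices to show that, in some affine position of $K$,
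\begin{equation}\label{eq:goal}
\log\frac{|K||K^\circ|}{\kappa_n^2}\le-c_n\left|\log\frac{S_{n,m}(K)}{S_{n,m}(B)}\right|\quad\text{for all }m.
\end{equation}

On $\mathcal U$, take the position of Theorem~\ref{t:coeff}. By that theorem and \eqref{eq:expansion}, the logarithm on the right is $O(\En)$, uniformly in $m$. Put $\lambda_l=(l-1)(l+n-1)$. In the notation of Lemma~\ref{l:split},
\begin{align*}
\log\big(|K^\circ|/\kappa_n\big)&=\tfrac{n(n+1)}2\|f\|_2^2+o(\En),\\
\log F_1(1+g)&=-\tfrac n2\sum_{3\le l\le L}\lambda_l\|f_l\|_2^2+o(\En),\\
\log F_1(1+\psi)&\le-\tfrac n{2(n-1)}\sum_{l>L}\lambda_l\|f_l\|_2^2+o(\En).
\end{align*}
The last line follows from the Aleksandrov--Fenchel inequality between the volume and the second intrinsic volume, which reads $F_1(1+\psi)\le(1+V^{(2)}(\psi))^{n/2}$. We have $\lambda_l\ge2(n+1)$ for $l\ge3$, and $\lambda_l/(n-1)\ge2(n+1)$ for $l>L$. So Lemma~\ref{l:split} bounds the left side of \eqref{eq:goal} by $-c\,\En$, after shrinking $\mathcal U$ if necessary.

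Outside $\mathcal U$, put the Santal\'o point of $K$ at the origin. By compactness and the equality case of the Blaschke--Santal\'o inequality, the left side of \eqref{eq:goal} is at most a negative constant. The logarithm on the right is bounded uniformly in $K$ and $m$: from above by \eqref{eq:expansion} and compactness, and from below by Theorem~\ref{t:bound}. This proves \eqref{eq:polar2}.

The first inequality in \eqref{eq:chain} is Theorem~\ref{t:main}. The second follows from \eqref{eq:polar2} because $c_nm>1$. Both are strict when $S_{n,m}(K)>S_{n,m}(B)$, that is, when $K$ is not an ellipsoid.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ale04} S. Alesker, \emph{The multiplicative structure on continuous polynomial valuations}, Geom. Funct. Anal. 14 (2004), 1--26.

\bibitem{Ale11} S. Alesker, \emph{A Fourier-type transform on translation-invariant valuations on convex sets}, Israel J. Math. 181 (2011), 189--294.

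\bibitem{ADM99} S. Alesker, S. Dar and V. Milman, \emph{A remarkable measure preserving diffeomorphism between two convex bodies in $\R^n$}, Geom. Dedicata 74 (1999), 201--212.

\bibitem{Bar98} F. Barthe, \emph{On a reverse form of the Brascamp--Lieb inequality}, Invent. Math. 134 (1998), 335--361.

\bibitem{BF06} A. Bernig and J. H. G. Fu, \emph{Convolution of convex valuations}, Geom. Dedicata 123 (2006), 153--169.

\bibitem{BH18} A. Bernig and D. Hug, \emph{Kinematic formulas for tensor valuations}, J. Reine Angew. Math. 736 (2018), 141--191.

\bibitem{Beu16} F. Beukers, \emph{Monodromy of $A$-hypergeometric functions}, J. Reine Angew. Math. 718 (2016), 183--206.

\bibitem{Caf92} L. Caffarelli, \emph{The regularity of mappings with a convex potential}, J. Amer. Math. Soc. 5 (1992), 99--104.

\bibitem{CFLXX} S. Chen, Y. Feng, Y. Li, D. Xi and L. Xu, \emph{Petty's conjectured projection inequality in dimension three}, preprint (2026), doi:10.5281/zenodo.21828435.

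\bibitem{DM88} W. Dahmen and C. A. Micchelli, \emph{The number of solutions to linear Diophantine equations and multivariate splines}, Trans. Amer. Math. Soc. 308 (1988), 509--532.

\bibitem{FJ15} J. Forsg\aa rd and P. Johansson, \emph{On the order map for hypersurface coamoebas}, Ark. Mat. 53 (2015), 79--104.

\bibitem{Fug89} B. Fuglede, \emph{Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$}, Trans. Amer. Math. Soc. 314 (1989), 619--638.

\bibitem{HLLP} J. Haddad, D. Langharst, G. V. Livshyts and E. Putterman, \emph{On the polar of Schneider's difference body}, arXiv:2503.06191.

\bibitem{Iva18} M. N. Ivaki, \emph{A local uniqueness theorem for minimizers of Petty's conjectured projection inequality}, Mathematika 64 (2018), 1--19.

\bibitem{Law91} J. Lawrence, \emph{Polytope volume computation}, Math. Comp. 57 (1991), 259--271.

\bibitem{OAIM} OpenAI, \emph{The symmetric Mahler conjecture and its equality cases} and \emph{The Mahler conjecture for general convex bodies}, preprints (September 2026), \url{github.com/openai/math}.

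\bibitem{OAIP} OpenAI, \emph{Petty's projection-volume conjecture in dimensions at least four}, preprint (September 2026), \url{github.com/openai/math}.

\bibitem{Pet71} C. M. Petty, \emph{Isoperimetric problems}, Proceedings of the Conference on Convexity and Combinatorial Geometry (Univ. Oklahoma, 1971), 26--41.

\bibitem{SZ17} C. Saroglou and A. Zvavitch, \emph{Iterations of the projection body operator and a remark on Petty's conjectured projection inequality}, J. Funct. Anal. 272 (2017), 613--630.

\bibitem{Sch70} R. Schneider, \emph{Eine Verallgemeinerung des Differenzenk\"orpers}, Monatsh. Math. 74 (1970), 258--272.

\bibitem{Sch00} R. Schneider, \emph{Mixed functionals of convex bodies}, Discrete Comput. Geom. 24 (2000), 527--538.

\bibitem{SW} R. Schneider and W. Weil, \emph{Stochastic and Integral Geometry}, Springer, Berlin, 2008.

\bibitem{SV03} A. Szenes and M. Vergne, \emph{Residue formulae for vector partitions and Euler--MacLaurin sums}, Adv. in Appl. Math. 30 (2003), 295--342.

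\bibitem{Var87} A. N. Varchenko, \emph{Combinatorics and topology of the disposition of affine hyperplanes in real space}, Funct. Anal. Appl. 21 (1987), 9--19.

\end{thebibliography}

\end{document}
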